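\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\bits}{\{0,1\}}
\newcommand{\CC}{\mathsf{CC}}
\newcommand{\ACC}{\widetilde{\mathsf{CC}}}
\newcommand{\FD}{\mathsf{D}}
\newcommand{\KW}{\mathsf{KW}}
\newcommand{\choice}{\mathsf{choice}}
\newcommand{\agree}{\mathsf{agree}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\as}{as}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\polylog}{polylog}

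\title{Choosing One of Exponentially Many Instances\\
Saves Only Logarithmically Many Bits per Round}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the problem $\choice^k_F$, each of two players holds $k$ distinct $n$-bit inputs for a Boolean function~$F$, and they may solve whichever of the $k$ instances they like.
Dinur and Meir (2016) conjectured that this freedom saves at most $\polylog(n)$ bits.
Chukhin, Kulikov, Mihajlin, and Smal (2026) bounded the saving by $O(\log k+\log n)$, which may be linear in~$n$ when $k$ is exponential.

We give a bound that does not depend on~$k$.
If a depth-$d$ protocol for $\choice^k_F$ narrows the choice down to $s$ instances within $r$ rounds, and then continues arbitrarily, then
\[\CC(F)\le d+O\bigl(r\log(2d/r)+\log s+\log n\bigr).\]
The earlier theorem is the case $r=0$, $s=k$.
In particular, the conjecture holds for every~$k$ for protocols with polylogarithmically many rounds, and the same is true of its analogue for formulas.

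For unrestricted protocols the conjecture remains open, and we prove two further bounds that hold for every~$k$:
\[\CC(F)\le2.64\,\CC(\choice^k_F)+O(\log n)\qquad\text{and}\qquad\ACC(F)\le\CC(\choice^k_F)+15,\]
where $\ACC$ is the amortized communication complexity.
The second bound gives the conjecture for every function whose rank lower bound is tight.
\end{abstract}

\section{Solving One of Exponentially Many Instances}\label{sec:intro}

Let Alice hold distinct inputs $x_1,\ldots,x_k\in A$ and let Bob hold distinct inputs $y_1,\ldots,y_k\in B$ for a function $F\colon A\times B\to\bits$, where $|A|,|B|\le2^n$.
In the \emph{1-out-of-$k$ problem} $\choice^k_F$, they have to agree on a position $i\in[k]$ and on the value $F(x_i,y_i)$.
They can ignore all positions but one, so $\CC(\choice^k_F)\le\CC(F)$.
We ask how much they can gain when the number of instances is exponential in~$n$.

Beimel, Ben Daniel, Kushilevitz, and Weinreb~\cite{BBKW14} studied choice problems in connection with the direct-sum question.
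The version with distinct inputs is due to Dinur and Meir~\cite{DM16}, who proposed it as a step toward the composition conjecture of Karchmer, Raz, and Wigderson~\cite{KRW95}.
Their Conjectures~9.6 and~9.7 say that the gain is at most $\polylog(n)$, for formula depth and for communication complexity, respectively.
Related statements are known for random functions~\cite{MT18} and in randomized query complexity~\cite{BDGHMT20}.

The closest work to ours is that of Chukhin, Kulikov, Mihajlin, and Smal~\cite{CKMS26}, who proved that
\begin{equation}\label{eq:ckms}
\CC(F)\le\CC(\choice^k_F)+O(\log k+\log n),
\end{equation}
together with the analogous bound for formulas.
This settles both conjectures for $k\le2^{\polylog(n)}$.
For larger~$k$ they obtained $\CC(F)=O(\CC(\choice^k_F)+\log n)$, and they left open whether an additive bound holds.
We prove an additive bound for every~$k$, in which $\log k$ is replaced by a term that measures the interaction spent on choosing the position.
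We do not settle the conjectures for protocols that use very many rounds for this purpose; our results on such protocols are in Section~\ref{sec:intro-general}.

Throughout, logarithms are binary, $n\ge2$, and $1\le k\le\min\{|A|,|B|\}$.

\subsection{Choosing Saves Few Bits per Round}

A \emph{round} of a transcript is a maximal block of consecutive bits sent by the same player.

\begin{definition}\label{def:shortlist}
A protocol for a 1-out-of-$k$ problem \emph{shortlists $s$ positions in $r$ rounds} if there is a set~$W$ of nodes that meets every root-to-leaf path exactly once and has the following property.
For every $w\in W$, the transcript leading to~$w$ has at most $r$ rounds, and the leaves in the subtree of~$w$ name at most $s$ positions.
\end{definition}

The shortlist may depend on the transcript, the messages may be long, and nothing is assumed about the number of rounds below~$W$.
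For a protocol of depth~$d$ we always take $0\le r\le d$, and we read $r\log(2d/r)$ as zero when $r=0$.

\paragraph{Deterministic communication complexity.}
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $F\colon A\times B\to\bits$ with $|A|,|B|\le2^n$, and let $k$ be arbitrary.
If a protocol of depth~$d$ for $\choice^k_F$ shortlists $s$ positions in $r$ rounds, then
\[\CC(F)\le d+O\bigl(r\log(2d/r)+\log s+\log n\bigr).\]
\end{theorem}

Every protocol shortlists $k$ positions in zero rounds, so Theorem~\ref{thm:main} contains~\eqref{eq:ckms}.
At the other extreme, an $r$-round protocol shortlists one position in $r$ rounds.
Hence, for every~$k$ and every $r\ge1$, an $r$-round protocol for $\choice^k_F$ needs
\[\CC(F)-O(r\log n)\]
bits.
For a constant number of rounds, the loss is $O(\log n)$ even when $k=2^{\Omega(n)}$, where the loss in~\eqref{eq:ckms} is linear in~$n$.
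The bound conjectured by Dinur and Meir holds whenever $r$ and $\log s$ are polylogarithmic.
If $r$ and $\log s$ are merely $o(d)$, we still get $\CC(F)\le(1+o(1))d+O(\log n)$.

As in~\cite{CKMS26}, the proof works for search problems.
For a total relation $\cR\subseteq A\times B\times O$, the problem $\choice^k_{\cR}$ asks for a pair $(i,o)$ with $(x_i,y_i,o)\in\cR$.

\begin{theorem}\label{thm:relation}
Let $\cR\subseteq A\times B\times O$ be a total relation with $|A|,|B|\le2^n$.
If a protocol of depth~$d$ for $\choice^k_{\cR}$ shortlists $s$ positions in $r$ rounds, then
\[\CC(\cR)\le d+\log|O|+O\bigl(r\log(2d/r)+\log s+\log n\bigr).\]
\end{theorem}

The term $\log|O|$ is necessary already for $r=s=1$ (Remark~\ref{rem:outputs}).

\paragraph{Formula depth.}
Let $f\colon\bits^n\to\{0,1,*\}$ be a partial function with at least $k$ zeros and at least $k$ ones, and let $\FD(f)$ be its De~Morgan formula depth.
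The partial function $\agree^k_f$ equals $b\in\bits$ on every tuple of $k$ distinct strings from $f^{-1}(b)$.

\begin{corollary}\label{cor:formula}
Suppose that $\agree^k_f$ has a De~Morgan formula of depth~$d$ that consists of a top part applied to subformulas each of which reads at most $s$ of the $k$ strings.
If every path in the top part has at most $r$ maximal runs of equal gates, then
\[\FD(f)\le d+O\bigl(r\log(2d/r)+\log s+\log n\bigr).\]
\end{corollary}

\subsection{Protocols with Any Number of Rounds}\label{sec:intro-general}

\paragraph{An explicit constant.}
The same method gives a bound with no assumption on the protocol.

\begin{theorem}\label{thm:constant}
Let $\cR$ be as in Theorem~\ref{thm:relation} and let $d=\CC(\choice^k_{\cR})$. Then
\[\CC(\cR)\le d+3.28\min\{\log k,\,d/2\}+\log|O|+O(\log n).\]
In particular, for every~$k$,
\[\CC(F)\le2.64\,\CC(\choice^k_F)+O(\log n),\qquad\FD(f)\le2.64\,\FD(\agree^k_f)+O(\log n).\]
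\end{theorem}

The factor is not specified in~\cite{CKMS26}. With the amplification lemma that we use, their argument gives $7.56$ in place of $2.64$.

\paragraph{Amortized complexity.}
Let $F^m$ be the problem of computing $F$ on $m$ input pairs, with repeated inputs allowed.
The amortized complexity of~$F$ is $\ACC(F)=\lim_{m\to\infty}\CC(F^m)/m$; the limit exists by subadditivity~\cite{FKNN95}.
For this measure we obtain a constant additive loss for all $k$ and all protocols.

\begin{theorem}\label{thm:amortized}
For every $F\colon A\times B\to\bits$ and every~$k$,
\[\ACC(F)\le\CC(\choice^k_F)+15.\]
\end{theorem}

\begin{corollary}\label{cor:rank}
For every nonconstant $F\colon A\times B\to\bits$ and every~$k$,
\[\log\rank(F)\le\CC(\choice^k_F)+15\qquad\text{and}\qquad\CC(F)=O(\CC(\choice^k_F)),\]
where the rank of the matrix of~$F$ is taken over any field.
\end{corollary}

Thus choosing saves only $O(1)$ bits for every function whose complexity is within $O(1)$ of its rank bound.
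The second part of the corollary has no $\log n$ term, so it also applies to functions of complexity $O(\log n)$.
Theorem~\ref{thm:amortized} does not give a constant loss against $\CC(F)$ itself, because the gap $\CC(F)-\ACC(F)$ is unbounded~\cite{MS25}.

\section{Proof Ideas}\label{sec:ideas}

\subsection{Where the Dependence on \texorpdfstring{$k$}{k} Comes From}

We build on the argument of~\cite{CKMS26}, which can be phrased as follows.
A protocol for $\choice^k_{\cR}$ gives a formula~$\Phi$ that is zero on Alice's tuples and one on Bob's tuples.
Fixing all arguments of~$\Phi$ but one gives a \emph{test} $h\colon A\sqcup B\to\bits$, and $\cR$ is easy on the pairs $(x,y)$ with $h(x)=0$ and $h(y)=1$.
A hybrid argument finds a test that tells $A$ from~$B$ with advantage $k^{-O(1)}$.
Minimax and majority amplification then produce a test that is always right.

The number $k$ enters twice.
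First, a step of the hybrid argument may have advantage only $1/k$, and amplifying it costs $\Theta(\log k)$ bits.
Second, $k$ independent samples are likely to be distinct only when the collision probability is $O(k^{-2})$, so about $k^2$ inputs may need separate treatment.

\subsection{Tests That Rarely Fire}

Each leaf of a depth-$d$ protocol names one position, so a typical test has only $2^d/k$ leaves.
This leaves room for $k$ tests, whereas majority amplification of an advantage $1/k$ uses many more.
However, suppose that a test equals one only with probability about $I/k$.
Then the OR of $k/I$ independent tests of this kind has advantage about $1/I$, and what remains to be amplified no longer depends on~$k$.

We show that the tests are biased in this way, toward zero or toward one, where $I$ bounds the \emph{average sensitivity} of~$\Phi$.
The reason is that the variance of the test at a position is, up to a constant factor, the influence of that position on~$\Phi$.
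If the protocol has few rounds, then $\Phi$ has few alternations, and $I$ is small by the theorems of Boppana~\cite{Boppana97} and Rossman~\cite{Rossman15}.
For an arbitrary protocol, Khrapchenko's bound~\cite{Khrapchenko71} gives $I\le2^{d/2}$.

To make use of the bias, we treat a test as a \emph{vote} that usually abstains, and we charge a wrong vote slightly more than we reward a right one.
Weak hypotheses that abstain are familiar from boosting~\cite{SS99}.
Our use of the minimax theorem resembles Nisan's proof of the hard-core lemma~\cite{Impagliazzo95} and the ratio form of minimax of Ben-David and Blais~\cite{BB20}.

\subsection{Distinct Inputs}

We run the hybrid argument on samples drawn without replacement, so the tuples are always legal.
The danger is that a test, which is built from the other samples, may misbehave exactly on those samples.
Nechiporuk's count of subfunctions~\cite{Nechiporuk66} limits this effect.
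A position named by $m_i$ leaves has only $2^{O(m_i)}$ tests, so its test can single out only $O(m_i)$ of the samples.
Summed over the positions, this is $O(2^d)$, and so only $O(I2^d)$ inputs need separate treatment.

Theorem~\ref{thm:amortized} has a different proof.
It starts from the observation of~\cite{BBKW14} that many instances can be solved by repeatedly choosing one and removing it.
We refill the tuple after every call, and we keep its entries distinct at a constant amortized cost by maintaining many tuples at once.

\section{Preliminaries}\label{sec:prelim}

Protocols are deterministic binary trees with outputs at the leaves, and $\CC$ denotes their minimum depth.
We write $\Inj_k(A)$ for the set of $k$-tuples of distinct elements of~$A$.
In the relation $\KW_f$, Alice gets $x\in f^{-1}(0)$, Bob gets $y\in f^{-1}(1)$, and they must find $j\in[n]$ with $x_j\ne y_j$.
Karchmer and Wigderson~\cite{KW90} proved that $\FD(f)=\CC(\KW_f)$.
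Their proof turns a formula into a protocol with the same tree, in which Alice speaks at AND gates and Bob at OR gates.
The KW relation of $\agree^k_f$ is $\choice^k_{\KW_f}$.

\subsection{Formulas and Average Sensitivity}

The average sensitivity $\as(\varphi)$ of a function $\varphi\colon\bits^k\to\bits$ is the expected number of coordinates whose flip changes~$\varphi$ at a uniformly random point.
If each variable is left free with probability~$p$ and is otherwise set to a uniform bit, then the expected average sensitivity of the restricted function is $p\cdot\as(\varphi)$.
We use three known results.

\begin{lemma}[\cite{Khrapchenko71}]\label{lem:khrapchenko}
A De~Morgan formula with $m$ leaves has average sensitivity at most~$\sqrt m$.
\end{lemma}

\begin{lemma}[{\cite[Theorem~4]{Rossman15}}]\label{lem:rossman}
There is a constant~$C$ such that, for every $t\ge1$, a formula of depth at most $t+1$ with at most $N$ AND and OR gates of unbounded fan-in and with literals at the leaves has average sensitivity at most $\bigl(C(1+\frac1t\log N)\bigr)^t$.
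\end{lemma}

\begin{lemma}[\cite{PMB77}]\label{lem:balance}
A monotone formula with $m$ leaves is equivalent to a monotone formula of fan-in two and depth at most $2\log m+1$.
\end{lemma}

The constant in~\cite{PMB77} is about $1.81$, but $2$ is enough for us.

\subsection{Tests and Amplification}

Fix a total relation $\cR\subseteq A\times B\times O$ with $|A|,|B|\le2^n$, and put $Z=A\sqcup B$.
The \emph{side} of $z\in Z$ is $0$ if $z\in A$ and $1$ if $z\in B$.
A \emph{test} is a function $h\colon Z\to\bits$, and it is \emph{right} at~$z$ if $h(z)$ is the side of~$z$.
We write $\cost(h)$ for the minimum depth of a protocol that solves~$\cR$ on the rectangle
\[\{x\in A:h(x)=0\}\times\{y\in B:h(y)=1\}.\]
An empty rectangle has cost zero, so both constant tests have cost zero.
Tests of small cost correspond to the solvable rectangles of~\cite{CKMS26}.

\begin{lemma}\label{lem:kraft}
If $h$ is the AND or the OR of tests $h_1,\ldots,h_m$, then
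\[\cost(h)\le\Bigl\lceil\log\sum_{j=1}^m2^{\cost(h_j)}\Bigr\rceil.\]
In particular, a monotone formula of fan-in two and depth~$t$ over tests of cost at most~$c$ has cost at most $c+t$.
\end{lemma}

\begin{proof}
Let $c$ be the right-hand side.
By Kraft's inequality, there is a prefix code whose $j$th word has length $c-\cost(h_j)$.
Suppose that $h$ is the AND, $h(x)=0$, and $h(y)=1$.
Alice sends the word of some~$j$ with $h_j(x)=0$.
Since $h_j(y)=1$, the players can finish with the protocol for~$h_j$.
For the OR, Bob sends the word.
\end{proof}

The next lemma is Valiant's amplification~\cite{Valiant84}. We recall the proof because we need the constant.

\begin{lemma}\label{lem:amplify}
Let $Z'\subseteq Z$ and $0<\eta\le1/2$.
Suppose that a random test of cost at most~$c$ is right at each $z\in Z'$ with probability at least $1/2+\eta$.
Then some test of cost at most $c+3.28\log(1/\eta)+O(\log n)$ is right on all of~$Z'$.
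\end{lemma}

\begin{proof}
Let $p_0=(3-\sqrt5)/2$, and replace the test by the constant~$0$ with probability $1-2p_0$.
It now equals one with probability at most $p_0-2p_0\eta$ on $A\cap Z'$, and at least $p_0+2p_0\eta$ on $B\cap Z'$.

In one step, replace the random test by $(h_1\vee h_2)\wedge(h_3\vee h_4)$ for four independent copies.
This adds at most two to the cost and maps the probability~$p$ to $\psi(p)=(2p-p^2)^2$.
The function~$\psi$ is increasing, with $\psi(p)<p$ on $(0,p_0)$ and $\psi(p)>p$ on $(p_0,1)$, and $\psi'(p_0)=6-2\sqrt5>2^{1/1.64}$.
Hence $1.64\log(1/\eta)+O(1)$ steps bring the error below $1/8$ at every point of~$Z'$.
Since $\psi(p)\le4p^2$ and $1-\psi(1-p)\le2p^2$, another $O(\log n)$ steps bring it below $1/|Z|$.
A union bound finishes the proof.
\end{proof}

\section{From a Choice Protocol to a Random Test}\label{sec:core}

Fix a protocol~$\Pi$ of depth~$d$ for $\choice^k_{\cR}$.
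If $d=0$, then $\CC(\cR)=0$.
If $d>n$, then Theorems~\ref{thm:relation} and~\ref{thm:constant} follow from $\CC(\cR)\le n+\lceil\log|O|\rceil$.
So we assume that $1\le d\le n$.

As in~\cite{CKMS26}, we discard the positions that no leaf names.
The players can fill these positions with distinct unused inputs by a fixed rule, and this does not change the tree.
Writing $m_i$ for the number of leaves that name position~$i$, we then have
\begin{equation}\label{eq:normal}
m_i\ge1,\qquad k\le\sum_{i=1}^km_i\le2^d.
\end{equation}

\subsection{The Formula of a Protocol}

Call a tuple of one player \emph{consistent} with a node if that player's messages on the tuple agree with the path to the node.
For a leaf~$u$ with output $(i_u,o_u)$, define a test~$h_u$ as follows.
It is right at $z\in Z$ exactly when $z$ is the $i_u$th entry of some tuple in $\Inj_k(A)\cup\Inj_k(B)$ consistent with~$u$.
If $h_u$ is right at both $x\in A$ and $y\in B$, then the two witnessing tuples reach~$u$, so $(x,y,o_u)\in\cR$.
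Thus $\cost(h_u)=0$.

Define $\Phi\colon Z^k\to\bits$ by the formula that has the tree of~$\Pi$, AND gates at Alice's nodes, OR gates at Bob's nodes, and the value $h_u(z_{i_u})$ at each leaf~$u$.
Let $\cH_i$ be the set of tests obtained from~$\Phi$ by fixing all arguments except the $i$th to elements of~$Z$.

\begin{lemma}\label{lem:formula}
\begin{enumerate}
\item[(a)] $\Phi$ is zero on $\Inj_k(A)$ and one on $\Inj_k(B)$.
\item[(b)] Every $h\in\cH_i$ has cost at most~$d$. It is constant or is a monotone formula with at most $m_i$ leaves, each a test of cost zero.
\item[(c)] $|\cH_i|\le3^{2m_i-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(a), let $X\in\Inj_k(A)$.
We claim that the subformula at every node consistent with~$X$ is zero at~$X$.
At a leaf this follows from the definition of~$h_u$.
A consistent AND gate has a consistent child, and both children of a consistent OR gate are consistent, so the claim follows by induction.
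Bob's tuples are symmetric.

Part~(b) follows by propagating the constants and applying Lemma~\ref{lem:kraft}.

For~(c), the paths from the root to the $m_i$ leaves that name~$i$ form a tree with $m_i-1$ branching nodes.
Above each of these leaves and branching nodes there is a segment, possibly empty, of gates whose other input does not depend on the $i$th argument.
After the fixing, each of these $2m_i-1$ segments computes $0$, $1$, or the identity, and these choices determine the test.
\end{proof}

Call a number $I\ge1$ a \emph{sensitivity bound} for~$\Pi$ if, for all $z^0,z^1\in Z^k$, the function
\begin{equation}\label{eq:cube}
\varphi(b_1,\ldots,b_k)=\Phi\bigl(z_1^{b_1},\ldots,z_k^{b_k}\bigr)
\end{equation}
satisfies $\as(\varphi)\le I$.
For the rest of this section, fix a sensitivity bound~$I$ and put
\[\eps=\frac1{100I},\qquad\eta=\frac{\eps}{100n},\qquad K=\Bigl\lceil\frac{30\cdot2^d}{\eps}\Bigr\rceil.\]

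\subsection{A Hybrid Argument Without Replacement}

A \emph{vote} is a pair $v=(h,b)$ of a test and a bit.
It \emph{fires} at~$z$ if $h(z)=b$.
Its \emph{gain} at~$z$ is
\[
\gamma_v(z)=\begin{cases}
1&\text{if $v$ fires at $z$ and the side of $z$ is $b$,}\\
-(1+\eps)&\text{if $v$ fires at $z$ and the side of $z$ is $1-b$,}\\
0&\text{if $v$ does not fire at $z$.}
\end{cases}
\]
The votes of position~$i$ are those with $h\in\cH_i$.
A distribution~$\pi$ on~$Z$ is \emph{spread} if $\pi(z)\le1/K$ for all~$z$.
The next lemma is the main step of the proof.

\begin{lemma}\label{lem:hybrid}
Let $\pi$ be spread, with $|\pi(A)-1/2|\le\eps$.
Let $g_i$ be the maximum of zero and the numbers $\E_{z\sim\pi}\gamma_v(z)$ over the votes~$v$ of position~$i$.
Then $\sum_{i=1}^kg_i\ge1/4$.
\end{lemma}

\begin{proof}
Let $\mu$ and~$\nu$ be the distribution~$\pi$ conditioned on~$A$ and on~$B$, and put $\delta=\eps2^{-d}/10$.
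Every point has probability at most $3/K\le\delta$ under $\mu$ and~$\nu$, and $k\delta\le\eps/10$ by~\eqref{eq:normal}.

\smallskip\noindent\emph{The hybrids.}
For $t=1,\ldots,k$, let $\mu_t$ be $\mu$ conditioned on avoiding $x_1,x_1',\ldots,x_{t-1},x_{t-1}'$, and draw $x_t$ and~$x_t'$ independently from~$\mu_t$.
The avoided set has mass at most $2k\delta\le\eps$.
Independently, define $\nu_t$ and draw $y_t,y_t'$ from it in the same way.
Finally, let $\sigma$ be an independent uniform permutation of~$[k]$.

For $0\le j\le k$, let $H_j\in Z^k$ have $y_t$ at position $\sigma(t)$ for $t\le j$, and $x_{k+1-t}$ at position $\sigma(t)$ for $t>j$.
Then $H_0\in\Inj_k(A)$ and $H_k\in\Inj_k(B)$.
The tuples $H_{j-1}$ and~$H_j$ differ only at position~$\sigma(j)$, where they have $x_{k+1-j}$ and~$y_j$, respectively.
Their common entries $x_1,\ldots,x_{k-j}$ and $y_1,\ldots,y_{j-1}$ define a test $h_j\in\cH_{\sigma(j)}$.
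Put
\[\alpha_j=\Pr_{x\sim\mu_{k+1-j}}[h_j(x)=1],\qquad\beta_j=\Pr_{y\sim\nu_j}[h_j(y)=1].\]
Conditioned on~$\sigma$, on all draws from~$A$, and on the first $j-1$ pairs from~$B$, the test~$h_j$ is fixed and $y_j,y_j'$ are independent samples from~$\nu_j$.
Hence $\E\,\Phi(H_j)=\E\beta_j$.
In the same way, $\E\,\Phi(H_{j-1})=\E\alpha_j$.
By Lemma~\ref{lem:formula}(a),
\begin{equation}\label{eq:telescope}
\sum_{j=1}^k\E[\beta_j-\alpha_j]=1.
\end{equation}

\smallskip\noindent\emph{The tests are biased.}
Let $V_j=\min\{2\alpha_j(1-\alpha_j),\,2\beta_j(1-\beta_j)\}$. We claim that
\begin{equation}\label{eq:variance}
\sum_{j=1}^k\E V_j\le4I.
\end{equation}
Fix~$j$. For $t\le j$, let $q_t$ be the probability that $\Phi(H_j)$ changes when $y_t$ is replaced by~$y_t'$.
By the previous paragraph, $q_j=\E[2\beta_j(1-\beta_j)]$.
The sampling is invariant under exchanging the two members of any pair.
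So, given~$\sigma$, the draws from~$A$, and the unordered pairs $\{y_t,y_t'\}$, the tuple~$H_j$ is a uniform point of a cube of the form~\eqref{eq:cube}.
Therefore $\sum_{t\le j}q_t\le I$.

We compare $q_j$ with~$q_t$.
The possible values of the first $j$ pairs are the sequences of mutually disjoint pairs from the support of~$\nu$.
Such a sequence has probability
\[\prod_{a=1}^j\frac{\nu(y_a)\nu(y_a')}{(1-\omega_a)^2},\]
where $\omega_a\le1/2$ is the mass of the union of the pairs before the $a$th.
Exchange the $t$th and the $j$th pair, and also exchange $\sigma(t)$ and~$\sigma(j)$.
This involution leaves $H_j$ unchanged and exchanges the events that define $q_t$ and~$q_j$.
It changes each~$\omega_a$ by at most~$2\delta$, so it changes the probability of an outcome by a factor of at most $(1+4\delta)^{2k}\le2$.
Thus $q_j\le2q_t$ for every $t\le j$, which gives
\[\E[2\beta_j(1-\beta_j)]\le\frac{2I}j.\]
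The same argument for the entries $x_1,\ldots,x_{k+1-j}$ of~$H_{j-1}$ gives $\E[2\alpha_j(1-\alpha_j)]\le2I/(k+1-j)$.
One of the two denominators is at least $k/2$, so $\E V_j\le4I/k$, and~\eqref{eq:variance} follows.

\smallskip\noindent\emph{Returning to $\mu$ and~$\nu$.}
For $U\subseteq A$, let $N(U)$ be the number of the $2k$ draws from~$A$ that lie in~$U$, and define $N(U)$ for $U\subseteq B$ likewise.
For every $U\subseteq A$ and every~$t$,
\begin{equation}\label{eq:compare}
(1-\eps)\mu_t(U)\le\mu(U)\le\mu_t(U)+\delta N(U).
\end{equation}
For a fixed~$U$, each draw lies in~$U$ with conditional probability at most $\mu(U)/(1-\eps)$, so
\[\E e^{N(U)}\le\Bigl(1+\frac{(e-1)\mu(U)}{1-\eps}\Bigr)^{2k}\le e^{4k\mu(U)}.\]
Both statements also hold for~$\nu$ and subsets of~$B$.

Let $\Delta_i$ be the maximum of zero and the following numbers over all $h\in\cH_i$:
\[N(U)-4k\mu(U)\ \text{ for }U=A\cap h^{-1}(1),\qquad N(U)-4k\nu(U)\ \text{ for }U=B\cap h^{-1}(0).\]
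By Lemma~\ref{lem:formula}(c), $\E e^{\Delta_i}\le1+2|\cH_i|\le9^{m_i}$.
Jensen's inequality gives $\E\Delta_i\le3m_i$, and hence
\begin{equation}\label{eq:overfit}
\delta\sum_{i=1}^k\E\Delta_i\le3\delta2^d\le\eps.
\end{equation}

\smallskip\noindent\emph{The gains.}
Fix an outcome and an index~$j$, and write $h,\alpha,\beta,\Delta$ for $h_j,\alpha_j,\beta_j,\Delta_{\sigma(j)}$.
For $U=A\cap h^{-1}(1)$, inequality~\eqref{eq:compare} gives $\mu(U)\le\alpha+\delta\Delta+4k\delta\mu(U)$, so $\mu(U)\le(1+\eps)(\alpha+\delta\Delta)$.
It also gives $\nu(B\cap h^{-1}(1))\ge(1-\eps)\beta$.
Since $2\pi(A)$ and $2\pi(B)$ lie in $[1-2\eps,1+2\eps]$,
\begin{align*}
2\,\E_{z\sim\pi}\gamma_{(h,1)}(z)
&\ge(1-2\eps)(1-\eps)\beta-(1+2\eps)(1+\eps)^2(\alpha+\delta\Delta)\\
&\ge(1-3\eps)\beta-(1+5\eps)(\alpha+\delta\Delta)\\
&\ge(1-3\eps)(\beta-\alpha)-8\eps\alpha-2\delta\Delta.
\end{align*}
Exchanging the two sides replaces $(\alpha,\beta)$ by $(1-\beta,1-\alpha)$, so
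\[2\,\E_{z\sim\pi}\gamma_{(h,0)}(z)\ge(1-3\eps)(\beta-\alpha)-8\eps(1-\beta)-2\delta\Delta.\]
If $\beta\ge\alpha$, then $\min\{\alpha,1-\beta\}=\min\{\alpha,1-\alpha,\beta,1-\beta\}\le V_j$, and the better of the two votes shows that
\[2g_{\sigma(j)}\ge(1-3\eps)(\beta_j-\alpha_j)-8\eps V_j-2\delta\Delta_{\sigma(j)}.\]
If $\beta<\alpha$, this inequality holds because its right-hand side is negative.
Sum over~$j$ and take expectations.
By~\eqref{eq:telescope}, \eqref{eq:variance}, and~\eqref{eq:overfit},
\[2\sum_{i=1}^kg_i\ge1-3\eps-32\eps I-2\eps\ge\frac12.\qedhere\]
\end{proof}

\subsection{Combining the Votes}

We now turn Lemma~\ref{lem:hybrid} into one random test that has an advantage at almost every input.
We allow arbitrary weights on the positions, since our two applications use different ones.

\begin{lemma}\label{lem:random-test}
Let $\ell_1,\ldots,\ell_k\ge1$ have sum $L\le2^{2n}$, and give weight~$\ell_i$ to every pair $(i,h)$ with $h\in\cH_i$.
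There are a set $E\subseteq Z$ with $|E|<K$, a random set~$S$ of such pairs, and a random test~$G$ with the following properties.
\begin{enumerate}
\item[(a)] At every $z\notin E$, the test~$G$ is right with probability at least $1/2+2\eta$.
\item[(b)] The test~$G$ is constant, or the AND of the tests in~$S$, or their OR.
\item[(c)] The law of~$S$ is a mixture of distributions in each of which the pairs are included independently and the expected total weight is at most $4\eps L$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $|Z|<K$, take $E=Z$, $S=\varnothing$, and a constant~$G$. So assume that $|Z|\ge K$.

We first assign a rate to every vote.
Consider the disjoint union of the votes of all positions, where a vote~$v$ of position~$i$ has weight $\ell_v=\ell_i$.
For each $b\in\bits$, add the \emph{constant vote} that has bit~$b$ and fires everywhere, and give it weight $4\eps L$.
For every spread~$\pi$, some vote satisfies
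\[\E_{z\sim\pi}\frac{\gamma_v(z)}{\ell_v}\ge\frac1{4L}.\]
Indeed, if $|\pi(A)-1/2|\le\eps$, this follows from Lemma~\ref{lem:hybrid}.
Otherwise, the constant vote for the heavier side has expected gain at least $(1/2+\eps)-(1+\eps)(1/2-\eps)\ge\eps$.

The spread distributions form a nonempty polytope.
By the minimax theorem~\cite{vonNeumann28}, there is one distribution $(p_v)$ on the votes for which the inequality above holds on average over~$v$, for every spread~$\pi$.
Put $\lambda_v=4Lp_v/\ell_v$. Then $\sum_v\lambda_v\ell_v=4L$.
Let
\[E=\Bigl\{z\in Z:\sum_v\lambda_v\gamma_v(z)<1\Bigr\}.\]
We have $|E|<K$, since otherwise the uniform distribution on~$E$ would be spread and would violate the inequality.

Let $\lambda^+(z)$ be the total rate of the votes that fire at~$z$ and whose bit is the side of~$z$, and let $\lambda^-(z)$ be the total rate of the other votes that fire at~$z$.
For $z\notin E$,
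\begin{equation}\label{eq:rates}
\lambda^+(z)\ge(1+\eps)\lambda^-(z)+1.
\end{equation}
Every weight is at least $\min\{1,4\eps L\}$, so $\lambda^-(z)\le\max\{4L,1/\eps\}$.

We now define~$G$.
Choose $j\in\{0,\ldots,2n+2\}$ and $b\in\bits$ uniformly, and put $\theta=\eps2^{-j}$.
Select each vote with bit~$b$ independently with probability $1-e^{-\theta\lambda_v}\le\eps\lambda_v$.
Let $G(z)=b$ if a selected vote fires at~$z$, and $G(z)=1-b$ otherwise.
Let $S$ consist of the pairs $(i,h)$ that come from the selected votes of the positions.
Properties~(b) and~(c) are immediate.

For~(a), fix $z\notin E$ and write $\lambda^\pm=\lambda^\pm(z)$.
Given~$\theta$, the test~$G$ is right at~$z$ with probability
\[\frac12\bigl(1-e^{-\theta\lambda^+}\bigr)+\frac12e^{-\theta\lambda^-}
\ge\frac12+\frac12e^{-\theta\lambda^-}\bigl(1-e^{-\theta(\eps\lambda^-+1)}\bigr),\]
by~\eqref{eq:rates}. This is at least $1/2$ for every~$\theta$.
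Take the least $j\ge0$ with $\theta\lambda^-\le1$; it is at most $2n+2$ by the bound on~$\lambda^-$.
Either $\theta=\eps$ or $\theta\lambda^->1/2$, and in both cases $\theta(\eps\lambda^-+1)\ge\eps/2$.
For this~$j$, the probability is at least
\[\frac12+\frac{1-e^{-\eps/2}}{2e}\ge\frac12+\frac{\eps}{12}.\]
There are at most $4n$ values of~$j$, so $G$ is right at~$z$ with probability at least $1/2+\eps/(48n)\ge1/2+2\eta$.
\end{proof}

\begin{lemma}\label{lem:finish}
Let $G$ be as in Lemma~\ref{lem:random-test}, and let $c\ge d$.
If $\cost(G)\le c$ with probability at least $1-\eta$, then
\[\CC(\cR)\le c+3.28\log I+\log|O|+O(\log n).\]
\end{lemma}

\begin{proof}
Replace $G$ by a constant whenever its cost exceeds~$c$.
It is still right at each $z\notin E$ with probability at least $1/2+\eta$.
By Lemma~\ref{lem:amplify}, some test of cost at most $c+3.28\log I+O(\log n)$ is right on all of $Z\setminus E$.

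To solve~$\cR$, each player first says whether their input lies in~$E$.
If neither does, they run the protocol of this test.
Otherwise, a player whose input lies in~$E$ names it with $\lceil\log K\rceil\le d+\log I+O(1)$ bits, and the other player sends a valid output with $\lceil\log|O|\rceil$ bits.
\end{proof}

\section{Lower Bounds for the 1-out-of-\texorpdfstring{$k$}{k} Problem}\label{sec:bounds}

\subsection{Protocols That Shortlist in Few Rounds}

We first note that Theorem~\ref{thm:relation} implies the other two statements about shortlisting.

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:formula}]
Theorem~\ref{thm:main} is the case $O=\bits$.
For the corollary, remove the constants from the formula and apply the KW correspondence.
This gives a protocol of depth at most~$d$ for $\choice^k_{\KW_f}$ that shortlists $s$ positions in at most $r$ rounds.
Now apply Theorem~\ref{thm:relation} with $O=[n]$.
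\end{proof}

We keep the notation and assumptions of Section~\ref{sec:core}.
Suppose that $\Pi$ shortlists $s$ positions in $r$ rounds, and let $W$ be as in Definition~\ref{def:shortlist}.
We may assume that $s\le k$.
Merging adjacent equal gates above~$W$ presents $\Phi$ as a formula of unbounded fan-in and depth at most~$r$ applied to the subformulas $\Phi_w$ for $w\in W$.
Each $\Phi_w$ depends on at most $s$ arguments.

\begin{lemma}\label{lem:sensitivity}
The protocol~$\Pi$ has a sensitivity bound~$I$ with $\log I=O(r\log(2d/r)+\log s+\log n)$.
\end{lemma}

\begin{proof}
Let $\varphi$ be as in~\eqref{eq:cube}.
Leave each variable free with probability $p=1/(2s)$, and set the others uniformly at random.
A given $\Phi_w$ keeps at least $2d$ free variables with probability at most $(sp)^{2d}=2^{-2d}$.
Since $|W|\le2^d$, with probability at least $1-2^{-d}$ this happens for no~$w$.

In that case, each $\Phi_w$ becomes a constant or a DNF with at most $2^{2d}$ gates.
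The restricted function then has a formula of unbounded fan-in with depth at most $r+2$ and at most $2^{4d}$ gates.
In the remaining case, its average sensitivity is at most $k\le2^d$.
Lemma~\ref{lem:rossman} with $t=r+1$ gives
\[p\cdot\as(\varphi)\le1+\Bigl(C\Bigl(1+\frac{4d}{r+1}\Bigr)\Bigr)^{r+1}.\]
Since $r\le d\le n$, the logarithm of the right-hand side is $O(r\log(2d/r)+\log n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relation}]
Take $I$ from Lemma~\ref{lem:sensitivity}.
Write $|w|$ for the depth of a node~$w$, and let $W_i$ be the set of $w\in W$ whose subtree names position~$i$.
Put
\[\ell_i=\sum_{w\in W_i}2^{d-|w|}\ge1.\]
Each $w\in W$ lies in at most $s$ of the sets~$W_i$, and $\sum_{w\in W}2^{-|w|}\le1$. Hence $L\le s2^d\le2^{2n}$.

Let $h\in\cH_i$.
In the fixing that defines~$h$, the subformula $\Phi_w$ becomes a constant if $w\notin W_i$, and a test of cost at most $d-|w|$ if $w\in W_i$.
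Propagate the constants.
By Lemma~\ref{lem:kraft}, the value of $2^{\cost}$ at each remaining gate is at most twice the sum of its values at the inputs of that gate.
There are at most $r$ layers of gates, so
\[2^{\cost(h)}\le2^r\ell_i.\]

Apply Lemma~\ref{lem:random-test} with these weights.
By Markov's inequality, with probability at least $1-\eta$ the total weight of~$S$ is at most $4\eps L/\eta=400nL$.
In this case, Lemma~\ref{lem:kraft} gives
\[\cost(G)\le\lceil\log(2^r\cdot400nL)\rceil\le d+r+\log s+O(\log n).\]
Since $r\le r\log(2d/r)$, Lemmas~\ref{lem:finish} and~\ref{lem:sensitivity} complete the proof.
\end{proof}

\begin{remark}\label{rem:outputs}
The term $\log|O|$ cannot be dropped.
Let $A=\mathbb F_q\cup\{\bot\}$, $B=\mathbb F_q^2$, and $O=\mathbb F_q$.
On inputs $x$ and $(a,b)$, require the output $ax+b$ if $x\in\mathbb F_q$, and the output~$0$ if $x=\bot$.
A monochromatic rectangle in $\mathbb F_q\times B$ has either one row and at most $q$ columns, or at most one column.
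It therefore covers at most $q$ of the $q^3$ cells, and $\CC(\cR)\ge2\log q$.
For $k=q+1$, one of Alice's inputs is~$\bot$, and she solves $\choice^k_{\cR}$ by sending its position.
This protocol has one round and saves at least $\log|O|-1$ bits, while $n=O(\log q)$.
\end{remark}

\subsection{Arbitrary Protocols}

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
We apply Lemma~\ref{lem:random-test} twice, with $I=k$ and with $I=2^{d/2}$.
The first is trivially a sensitivity bound.
The second is one by Lemma~\ref{lem:khrapchenko}, because in~\eqref{eq:cube} each leaf of~$\Phi$ becomes a literal or a constant.
By Lemma~\ref{lem:finish}, it suffices to show in both cases that $\cost(G)\le d+O(\log n)$ with probability at least $1-\eta$.

Put $T=2+\ln(1/\eta)=O(n)$.
If $Y$ is a sum of independent variables in $[0,1]$ and $\E Y\le1$, then $\E e^Y\le e^{e-1}$, and so $\Pr[Y>T]\le\eta$.
The same bound holds for a mixture of such sums.

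For $I=k$, take $\ell_i=1$ and $Y=|S|$.
In each component of the mixture, $\E Y\le4\eps k\le1$.
If $Y\le T$, then $G$ is constant or combines at most $T$ tests of cost at most~$d$, so its cost is $d+O(\log n)$.

For $I=2^{d/2}$, take $\ell_i=m_i$ and
\[Y=\sum_{(i,h)\in S}\min\{1,m_i/I\}.\]
In each component of the mixture, $\E Y\le4\eps2^d/I\le1$.
Suppose that $Y\le T$.
Then $S$ has at most $T$ pairs with $m_i\ge I$, and each of their tests has cost at most~$d$.
By Lemma~\ref{lem:formula}(b), the AND or OR of the remaining tests is constant or is a monotone formula with at most $TI$ leaves of cost zero.
By Lemmas~\ref{lem:balance} and~\ref{lem:kraft}, its cost is at most $2\log(TI)+1=d+O(\log n)$.
One more application of Lemma~\ref{lem:kraft} gives $\cost(G)\le d+O(\log n)$.

This proves the first bound.
The other two are the cases $\cR=F$ and $\cR=\KW_f$, since $1+3.28/2=2.64$.
\end{proof}

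\section{Amortized Complexity}\label{sec:amortized}

In this section, $\Pi$ is an optimal protocol for $\choice^k_F$ and $d$ is its depth.
After discarding the unnamed positions as in Section~\ref{sec:core}, we have $k\le2^d$.

\begin{proof}[Proof of Theorem~\ref{thm:amortized}]
Fix $F$ and~$k$, let $m\to\infty$, and put $t=\lfloor m/4\rfloor$.
We give a protocol that receives $m$ instances and solves exactly $t$ of them, known to both players, using at most $t(d+7)+2m+o(m)$ bits.
Then
\[\CC(F^m)\le\CC(F^{m-t})+t(d+7)+2m+o(m).\]
Dividing by~$m$ and passing to the limit gives $\ACC(F)/4\le(d+7)/4+2$, which is the theorem.

We first deal with inputs that repeat often.
Call an input of a player \emph{frequent} if it occurs in more than $m/(40k)$ instances.
Each player has fewer than $40k$ frequent inputs and sends their list, using $o(m)$ bits.
Each player then uses $m$ bits to mark the instances in which their input is frequent.
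A marked instance can be solved with $\lceil\log(40k)\rceil+1\le d+7$ bits: a player who marked it points to the list, and the other player answers.
If at least $t$ instances are marked, we are done.

Otherwise, more than $3m/4$ instances are unmarked.
The players keep $P=\lfloor\sqrt m\rfloor$ disjoint \emph{pools} of unmarked instances, initially empty and known to both.
Within a pool, Alice's inputs are distinct and so are Bob's.
They work in phases and stop as soon as $t$ instances are solved.
At the start of a phase, every pool has fewer than $k$ instances.

Call an instance \emph{free} if it is unmarked, unsolved, and in no pool.
At the start of a phase, the number of free instances is $M\ge m/2-kP\ge m/3$.
Number them by~$\mathbb Z_M$.
A free instance \emph{clashes} with a pool for Alice if her input in that instance already occurs in the pool, and similarly for Bob.
For each player, at most $k\cdot m/(40k)<M/12$ free instances clash with a given pool.

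A \emph{shift} $u\in\mathbb Z_M$ offers the free instance $p+u$ to pool~$p$, for every $p\in[P]$.
A player \emph{accepts} the shift if at most $P/4$ of these offers clash for that player.
A uniformly random shift has fewer than $P/12$ clashes for each player in expectation, so each player accepts more than two thirds of the shifts.
They find a shift that both accept with $O(\log^2m)$ bits, by binary search.
Namely, they keep an interval in which their numbers of accepted shifts add up to more than its length, and they exchange their counts for its two halves.

They then announce the clashes of this shift using $2P$ bits.
All other offered instances, of which there are at least $P/2$, join their pools.
On each pool that now has $k$ instances they run~$\Pi$, and they remove the instance that it solves.
This ends the phase.

At most $t+kP$ instances ever join a pool, so there are at most $2(t+kP)/P=O(\sqrt m)$ phases.
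The calls to~$\Pi$ use at most $td$ bits, the announcements of clashes use at most $4(t+kP)$ bits, and the binary searches use $o(m)$ bits.
Together with the marking, this is at most $t(d+4)+2m+o(m)$ bits.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rank}]
A protocol for~$F^m$ partitions the $m$th Kronecker power of the matrix of~$F$ into at most $2^{\CC(F^m)}$ constant rectangles.
Hence $m\log\rank(F)\le\CC(F^m)$, and the first bound follows from Theorem~\ref{thm:amortized}.

For the second, note that $d\ge1$ because $F$ is nonconstant, and put $n'=2^{d+15}$.
The matrix has rank at most~$n'$ over~$\mathbb F_2$, so it has at most $2^{n'}$ distinct rows and at most $2^{n'}$ distinct columns.
Deleting the repeated ones gives a function~$F'$ with $\CC(F')=\CC(F)$.
If $F'$ has fewer than $k$ rows or fewer than $k$ columns, then $\CC(F')\le\lceil\log k\rceil+1\le d+1$.
Otherwise, $\Pi$ solves $\choice^k_{F'}$, and Theorem~\ref{thm:constant} gives $\CC(F')\le2.64d+O(\log n')=O(d)$.
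\end{proof}

\section{Open Problems}\label{sec:open}

\paragraph{Many rounds.}
The conjectures of Dinur and Meir remain open for protocols that keep many positions available through many rounds.

\begin{question}
Is $\CC(F)\le\CC(\choice^k_F)+\polylog(n)$ for every $F$ and every~$k$?
If not, what is the best constant in place of $2.64$ in Theorem~\ref{thm:constant}?
\end{question}

Our results restrict both parts of a possible counterexample.
By Theorem~\ref{thm:amortized}, the gap $\CC(F)-\ACC(F)$ of the function must be superpolylogarithmic.
By Theorem~\ref{thm:main}, the protocol cannot shortlist $2^{\polylog(n)}$ positions in $\polylog(n)$ rounds.
A better sensitivity bound for general formulas will not close the gap, since Lemma~\ref{lem:khrapchenko} is tight for parity.

\paragraph{The price of a round.}
In the proof of Theorem~\ref{thm:relation}, a round costs one bit in Lemma~\ref{lem:kraft} and $O(\log(2d/r))$ bits through the sensitivity bound.

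\begin{question}
Can the loss in Theorem~\ref{thm:main} be reduced to $O(r+\log s+\log n)$?
\end{question}

\end{document}
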